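# Coexistence from mildly biased walls: a surface law for the fixation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neutral community in a finite habitat soon loses all but one of its species. Simulations of the planar voter model have shown that two walls, each mildly favouring one species, delay this loss enormously. They suggested $\ln T\sim\epsilon^2N^{3/4}$ for the mean fixation time, with $N$ the number of sites and $\epsilon$ a small bias. We prove that the asymptotic law is different. For walls of length $L$, $\ln T$ is of order $\epsilon L/\ln(1/\epsilon)$, and this order does not depend on the distance between the walls. In dimension $d\ge3$ it is of order $\epsilon L^{d-1}$. The upper and lower bounds match in both size and bias. The planar logarithm arises because two lineages born at a wall avoid each other for a time $t$ with probability of order $1/\ln^2t$, rather than $1/\ln t$ as in the bulk. We also prove that the magnetization of the coexisting state is asymptotically linear between the walls, however weak the bias.

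## 1. Introduction

Neutral theories describe communities of equivalent species whose abundances change only by chance. Their basic spatial example is the voter model, in which each site copies a random neighbour [1]. It has no restoring force, so on a finite lattice one species takes over in a time polynomial in the number of sites. This raises the question of how little structure suffices to make coexistence last.

One answer is to freeze some sites, which removes the absorbing states altogether [2]. Another is to give all sites conflicting preferences, which can produce exponentially long coexistence [3–5]. Exponential times have also been proved for a Moran process on two well-mixed patches [6]. Borile, Molina-Garcia, Maritan and Muñoz [7] proposed a more economical mechanism, in which only two opposite boundaries of a planar lattice are mildly biased. From a collapse of simulation data they inferred

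$$\ln T\sim L_\parallel L_\perp^{1/2}\,\frac{\epsilon^2}{1-\epsilon^2}\tag{1}$$

up to subleading terms, where $L_\parallel$ is the length of the walls and $L_\perp$ their separation. On a square this gives the exponent $N^{3/4}$. They also observed a linear magnetization profile, and left the factor $L_\perp^{1/2}$ unexplained. We know of no later determination of $T$ for this model.

Here we determine the order of $\ln T$ in every dimension $d\ge2$. The result confirms robust coexistence and disproves (1) as an asymptotic law, both in its dependence on $L_\perp$ and in its dependence on $\epsilon$.

The proof builds on several known ideas: the density argument of Bramson and Griffeath [8], negative correlations of coalescing walks [9, 10], and comparison with oriented percolation [11]. Branching approximations for weak selection in homogeneous habitats appear in [12, 13]. Logarithmic non-collision estimates in the whole plane are found in [14–16]. The new ingredients are a non-collision estimate at a wall, a block construction that is sharp in $\epsilon$, and a multiscale route to extinction whose cost is proportional to the wall area.

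## 2. Definition of the model and scaling analysis

The habitat is the slab $V=(\mathbb Z/L\mathbb Z)^{d-1}\times\{0,\dots,H\}$. Write $h(x)$ for the last coordinate of $x$, $|x-y|$ for graph distance, and $S=L^{d-1}$. The walls are $\Lambda_+=\{h=0\}$ and $\Lambda_-=\{h=H\}$. The field $\tau_x$ equals $\pm1$ on $\Lambda_\pm$ and $0$ elsewhere. As in [7], the spin $\sigma(x)=\pm1$ flips at rate

$$\frac{1-\epsilon\tau_x\sigma(x)}{\deg x}\;\#\{y\sim x:\sigma(y)\ne\sigma(x)\}.\tag{2}$$

Let $T$ be the mean time to reach a constant configuration, starting from independent fair spins. Put $g(r)=\ln(e+r)$ if $d=2$ and $g(r)=1$ if $d\ge3$, and define

$$\ell_\epsilon=\frac{g(1/\epsilon)^2}{\epsilon},\qquad \kappa=\frac{\epsilon}{g(1/\epsilon)}.\tag{3}$$

**Theorem 1.** *Fix $d\ge2$ and $\bar\epsilon<1$. There are positive constants $c,C,K$, depending only on $d$ and $\bar\epsilon$, such that the following holds for $0<\epsilon\le\bar\epsilon$ and $L,H\ge K\ell_\epsilon$.*

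*(i) $\ln T\ge c\,\kappa L^{d-1}$.*

*(ii) If also $L\ge\ell_\epsilon^3$ and $\ln H\le\kappa L^{d-1}/K$, then $\ln T\le C\kappa L^{d-1}$. This upper bound holds for every initial configuration.*

Thus on a large square $\ln T$ is of order $N^{1/2}$. The separation of the walls can range from $K\ell_\epsilon$ to an exponentially large value without changing the order of $\ln T$.

**Theorem 2.** *Fix $d\ge2$ and $0<\epsilon<1$. There is $c>0$ such that, starting from fair spins and letting $L,H\to\infty$,*

$$\mathbb E\,\sigma_t(x)=1-\frac{2h(x)}H+o(1),$$

*uniformly in $x\in V$ and in $H^3+S^2\le t\le e^{cS}$.*

A heuristic count explains (3). In a time $r^2$, an ancestral line near a wall spends a time of order $r$ on it, and so branches about $\epsilon r$ times. A branch avoids its parent with probability of order $g(r)^{-2}$. Selection therefore becomes effective at $r\approx\ell_\epsilon$. At that scale coalescence leaves a density $g(r)/r^2$ of distinct lines. The layer of thickness $\ell_\epsilon$ then holds about $Sg(\ell_\epsilon)/\ell_\epsilon\approx\kappa S$ lines, and extinction requires all of them to fail. The next section turns this count into a proof.

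## 3. Biased boundaries in two and higher dimensions

Constants $c,C$ may change from line to line. They depend only on $d$, $\bar\epsilon$ and constants already fixed. The notation $\asymp$ means equality up to such constants. The constant $K$ is chosen last.

### 3.1. Ancestral lines

For each ordered pair of neighbours $(x,y)$, take two independent Poisson processes.

- *Copy arrows* occur at rate $(1-\epsilon|\tau_x|)/\deg x$. At such an arrow, $x$ adopts the spin of $y$.
- *Selective arrows* occur at rate $2\epsilon|\tau_x|/\deg x$. At such an arrow, $x$ adopts the spin of $y$ only if that spin is $\tau_x$.

This realizes (2). Reading the arrows backwards from time $t$ defines a particle system $A_s$. Particles follow copy arrows and merge when they meet. At a selective arrow on $\Lambda_+$, a particle stays at $x$ and places a child at $y$. Selective arrows on $\Lambda_-$ are ignored. Let $A^0$ be the system without branching, and let $\hat A$ be $A$ with particles removed on reaching $\Lambda_-$. If these systems start from a set $B$, then:

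**(D1)** If $\sigma_0=-1$ on $A_t$, then $\sigma_t=-1$ on $B$.

**(D2)** If $\sigma_0=+1$ somewhere on $\hat A_t$, then $\sigma_t=+1$ somewhere on $B$.

Indeed, $\hat A$ is the exact dual of the spin system with $\Lambda_-$ frozen at $-1$. That system lies below $\sigma$ and is stochastically increasing in $\epsilon$. The dynamics (2) is attractive, so by Harris's theorem $\sigma_t$ has positive correlations whenever $\sigma_0$ is deterministic [1, Chs. II, III]. Every statement has a mirror version that exchanges the walls and the species.

A *walk* is a path following copy arrows. Its kernel $p_t$ is reversible for the measure $\mu(x)=\deg x/(1-\epsilon|\tau_x|)\asymp1$. Under periodization and reflection, it is the image of a walk on $\mathbb Z^d$ that crosses each edge from $x$ at rate $1/\mu(x)$. Put $\langle t\rangle=1+\sqrt t$ and $v(r)=\min(r,L)^{d-1}\min(r,H)$. Delmotte's Gaussian bounds [17], summed over images, give

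$$p_t(x,y)\le\frac{Ce^{-c|x-y|/\langle t\rangle}}{v(\langle t\rangle)},\qquad p_t(x,y)\ge\frac{c_\beta}{v(\langle t\rangle)}\quad\text{if }t\ge\tfrac12,\ |x-y|\le\beta\sqrt t,\tag{4}$$

and consequently

$$\mathbb P\Big(\sup_{s\le t}|X_s-X_0|>\beta\langle t\rangle\Big)\le Ce^{-c\beta}.\tag{5}$$

These bounds also hold in the half-space $L=H=\infty$. Between the walls, the height of a walk is a symmetric nearest-neighbour walk, and we use gambler's ruin estimates for it freely.

Let $U_t(x,y)$ be the expected time that independent walks from $x$ and $y$ spend together up to time $t$. Reversibility gives $U_t(x,y)\asymp\int_0^tp_{2s}(x,y)\,ds$. Hence $U_t(z,z)\asymp G(t):=\int_0^tds/v(\langle s\rangle)$. The strong Markov property at the first meeting gives

$$\mathbb P(\text{they meet by time }t)\le C\,U_{2t}(x,y)/G(t).\tag{6}$$

For $1\le r\le\min(L,H)$ we have $G(r^2)\asymp g(r)$. For $1\le r\le H$ we have $G(r^2)/r^2\le C\rho(r)$, where

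$$\rho(r)=\frac{g(r)}{r^2}+\frac1{Sr}.$$

### 3.2. Branching at a wall

A *wall pair* consists of two independent walks started at a site of $\Lambda_+$ and at one of its neighbours. Let $\gamma(t)$ be the largest probability that a wall pair has not met by time $t$.

**Lemma 1.** *(a) For $t\le\min(L,H)^2$, $\gamma(t)\le Cg(\sqrt t)^{-2}$.*

*(b) There is a constant $b$ such that the following holds for $1\le r\le\min(L,H)/4b$. With probability at least $cg(r)^{-2}$, a wall pair does not meet by time $r^2$ and stays within distance $br$ of the starting wall site.*

*Proof.* We first show that in the half-space the non-meeting probability is $\asymp g(\sqrt t)^{-2}$. For $d\ge3$, (4) and (6) bound the probability of ever meeting by $C|x-y|^{2-d}$. A wall pair reaches any fixed separation without meeting with probability bounded below, so the claim follows.

For $d=2$, let $\varphi$ be the potential kernel of planar simple random walk. It vanishes at $0$ and is harmonic elsewhere. It satisfies $\varphi(x)\asymp\ln(1+|x|)$, and its increments are $O(1/(1+|x|))$ [18, §4.4]. Let $\bar y$ be the reflection of $y$ in the line $h=-\frac12$, and set

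$$\Phi(x,y)=\varphi(x-y)\,\varphi(x-\bar y).$$

This function is symmetric, vanishes on the diagonal, and is unchanged by reflecting either argument. The generator $\mathcal L$ of the pair therefore acts on each argument as $1/\mu$ times the Laplacian of $\mathbb Z^2$. Off the diagonal both factors are harmonic, so only products of increments remain:

$$|\mathcal L\Phi(x,y)|\le\frac C{|x-y|\,|x-\bar y|}\le\frac{C}{(1+|x-y|)^{3/2}(1+h(y))^{1/2}}.$$

By (4), the right side has expectation at most $C(1+t)^{-3/4}(1+t)^{-1/4}$ at time $t$, from any starting pair.

For a given starting pair, let $\pi(t)$ be the non-meeting probability and $\psi(t)=\mathbb E[\Phi(X_t,Y_t);\text{no meeting by }t]$. Dynkin's formula and the Markov property at time $s/2$ give

$$|\psi(t)-\psi(0)|\le C\int_0^t\frac{\pi(s/2)}{1+s}\,ds.\tag{7}$$

We have $\mathbb P(|X_s-Y_s|\le s^{1/4})\le Cs^{-1/2}$, and outside this event $\Phi\ge c\ln^2s$. Thus, for $s\ge2$,

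$$\pi(s)\le C\psi(s)/\ln^2s+Cs^{-1/2}.\tag{8}$$

Split the integral in (7) at a large constant, and use (8) beyond it. Since $\int^\infty ds/(s\ln^2s)$ converges,

$$|\psi(t)-\psi(0)|\le C_1+\tfrac14\sup_{s\le t}\psi(s),$$

with $C_1$ independent of the starting pair. Hence $\psi\le\frac43(\psi(0)+C_1)$, and (8) gives the upper bound.

If $\psi(0)\ge4C_1$, the same inequalities give $\psi(t)\ge C_1$ for all $t$. Also $\psi(t)\le C\pi(t)\ln^2t+o(1)$, because more than $10t$ jumps are exponentially unlikely. So $\pi(t)\ge c/\ln^2t$ for such a start. A wall pair reaches such a start in unit time with probability bounded below, which gives the lower bound.

We return to the slab. There the walks agree with half-space walks until one of them has travelled a distance $\min(L,H)/3$. Part (a) follows from $\gamma(t)\le\gamma(\sqrt t)$ and (5). For (b), use the Markov property at time $r$. The half-space probability of not meeting while some walk travels farther than $br$ is at most $Ce^{-cb\sqrt r}+Cg(r)^{-2}e^{-cb}$. For large $b$, this is less than half the non-meeting probability. ∎

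Let $a>0$ be a small constant, fixed below. For $\epsilon\le\epsilon_0$, with $\epsilon_0$ sufficiently small, choose an integer $\ell$ with

$$a/2\le\epsilon\ell/g(\ell)^2\le a.$$

For $\epsilon>\epsilon_0$, use the $\ell$ belonging to $\epsilon_0$. Then $\ell\asymp\ell_\epsilon$ and $g(\ell)/\ell\asymp\kappa$.

By the Markov property at time $s/2$, the probability that a wall pair has not met by time $s\le4\ell^2$, and that a specified member is then at a specified height, is at most $C\gamma(s/2)/\langle s\rangle$. For $\epsilon\le\epsilon_0$, Lemma 1(a) gives

$$\epsilon\int_0^{4\ell^2}\frac{\gamma(s/2)}{\langle s\rangle}\,ds\le Ca,\tag{9}$$

with $C$ independent of $a$. Summing over birth sites and using horizontal translation invariance yields the following consequence.

**(B)** Suppose that, during a period of length at most $4\ell^2$, each site of $\Lambda_+$ is occupied at each time with probability at most $q$. Follow each child born in that period, and its parent, along copy arrows. The expected number of children that end the period at a given site, without having met their parent, is at most $Caq$.

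### 3.3. The density of ancestors

**Lemma 2.** *Start $A^0$ from any set, and let $1\le r\le H$. Then $\mathbb P(z\in A^0_{r^2})\le C\rho(r)$ for every $z$. Moreover, for every $f\ge0$,*

$$\mathbb E\exp\sum_{z\in A^0_{r^2}}f(z)\le\exp\Big(C\rho(r)\sum_{z\in V}(e^{f(z)}-1)\Big).\tag{10}$$

*Proof.* We may start from $V$ and assume $r$ is large. Put $t=r^2$. We use a weighted form of the argument in [8]. Fix a height $k$ and define

$$w(y)=\min\left\{\frac{\cosh(h(y)/r)}{\cosh(k/r)},\ \frac{\cosh((H-h(y))/r)}{\cosh((H-k)/r)}\right\}\asymp e^{-|h(y)-k|/r}.$$

The generator of the walk sends each of the two functions to at most $C/t$ times itself, also at the walls. The same is then true of their minimum. With (5), this gives $cw\le p_sw\le e^{Cs/t}w$ for $s\le t$. Let

$$Z(s)=\sum_yw(y)\,\mathbb P(y\in A^0_s)\Big/\sum_yw(y),$$

which is nonincreasing in $s$.

For an integer $j\le r$, divide $V$ into boxes of diameter at most $Cj$ and volume $\asymp v(j)$. At time $s$, choose a leader in each occupied box. The leaders contribute at most $C_2/v(j)$ to $Z(s)$, where $C_2\ge1$.

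Two independent walks started in one box spend expected time at least $cj^2/v(j)$ together in that box up to time $j^2$. They therefore coincide there with probability at least $cj^2/(v(j)G(t))$. Discarding each non-leader that meets its leader, we obtain

$$Z(s+j^2)\le e^{Cj^2/t}Z(s)-\frac{cj^2}{v(j)G(t)}\Big(Z(s)-\frac{C_2}{v(j)}\Big)$$

whenever the bracket is nonnegative.

Suppose $Z(t)>C_3G(t)/t$ with $C_3$ large. Since $G(t)/t\ge c/v(r)$, for each $s\le t$ the least $j$ with $v(j)\ge2C_2/Z(s)$ satisfies $j\le r/2$ and $v(j)\asymp1/Z(s)$. For this $j$, the last inequality gives

$$1/Z(s+j^2)\ge1/Z(s)+c'j^2/G(t),$$

with $c'$ independent of $C_3$. Iterating until a time in $[t/2,t]$ gives $Z(t)\le2G(t)/(c't)$. This is a contradiction if $C_3>2/c'$.

Since $k$ was arbitrary, the density at time $t$, averaged over any $\lceil r\rceil$ consecutive heights, is at most $C\rho(r)$. The density depends only on height. Hence (4) and

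$$\mathbb P(z\in A^0_{2t})\le\sum_y\mathbb P(y\in A^0_t)\,p_t(y,z)$$

give the pointwise bound, after replacing $t$ by $t/2$.

For (10) we recall the negative correlation property [9, 10]. The event $z\in A^0_t$ says that the neutral descendants $\xi^z_s$ of $z$ survive for time $t$. Let $F_s(B)$ be the probability that the descendants of $B$ survive for time $s$; it is increasing in $B$. Distinct sites have disjoint descendants, and an arrow that changes two such sets enlarges one and shrinks the other. The cross terms in the generator are thus nonpositive, so $\prod_{z\in B}F_{t-s}(\xi^z_s)$ is a supermartingale. This gives $\mathbb P(B\subset A^0_t)\le\prod_{z\in B}\mathbb P(z\in A^0_t)$. Expanding $\prod_z\big(1+(e^{f(z)}-1)1_{z\in A_t^0}\big)$ proves (10). ∎

**Lemma 3.** *If $a$ is small and $A_0=V$, then $\mathbb P(z\in A_{\ell^2})\le Cg(\ell)/\ell^2$ for every $z$.*

*Proof.* For $\epsilon>\epsilon_0$ the claim is trivial. Otherwise, let $q(t)=\max_z\mathbb P(z\in A_t)$, which is nonincreasing.

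Suppose $z\in A_{2t}$ is not reached from $A_t$ by copy arrows alone. Among the paths from $A_t$ to $z$, choose one whose last branching is earliest. The child born at that branching cannot have met its parent, since the parent would supply a path with an earlier last branching, or with none. Lemma 2 and (B) therefore give

$$q(2t)\le Cg(\sqrt t)/t+Ca\,q(t),\qquad1\le t\le\ell^2.$$

For small $a$, induction over dyadic times bounds $tq(t)/g(\sqrt t)$. ∎

### 3.4. Persistence along a wall

In this subsection $\epsilon\le\epsilon_0$. The conclusions about spins pass through (D2), so they extend to larger $\epsilon$ by monotonicity of the frozen system.

Put $m=\ell^{d-2}g(\ell)$ and $D=\ell m^{-1/d}$. Call a set *sparse* if its mutual distances exceed $D$. For a large integer $R$, divide the layer $\{h\le R\ell\}$ into boxes, called *cells*, with horizontal sides between $R\ell$ and $2R\ell$. A *slot* is a period of length $3\ell^2$. A *round* consists of $J=3R^2$ slots and has length $t_*=3J\ell^2$.

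**Lemma 4.** *There are constants $R,\theta,\lambda,K_1$ such that the following holds for small $\epsilon$. Let $Q,Q'$ be equal or adjacent cells, and let $B\subset Q$ be sparse with $1\le|B|=n\le\theta m$. With probability at least $1-e^{-\lambda n}$, the dual started from $B$ contains after one round a sparse subset of $Q'$ with $2n$ points, all reached by paths staying within distance $K_1\ell$ of $Q$.*

*Proof.* **Step 1: one family.** The *family* of $x$ during a slot consists of a parent walk $X$ from $x$ and at most one child. During $[\ell^2,2\ell^2]$, whenever there is no child, a selective arrow at the parent on $\Lambda_+$ creates one. The child follows copy arrows and merges with the parent if they meet.

The *offspring* of the family are the final position of the parent and possibly that of the child. The child counts if it has stayed within $2b\ell$ of its birth site and ends farther than $D$ from the parent. The mean offspring kernel is $\mathcal M=P+\mathcal C$, where $P=p_{3\ell^2}$ and $\mathcal C$ accounts for the child.

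Let $h(x)\le\ell$ and $s\in[\ell^2,2\ell^2]$. By (4), the parent is on $\Lambda_+$ and within $2\ell$ of $x$ at time $s$ with probability at least $c/\ell$. By (4) and (9), it is on $\Lambda_+$ and has a child at that time with probability at most $Ca/\ell$. We now fix $a$ so small that the second bound is at most half the first and Lemma 3 holds.

By Lemma 1(b), a child born at time $s$ stays confined and avoids its parent with probability at least $cg(\ell)^{-2}$. The probability that it avoids its parent but ends within $D$ of it is at most

$$C\gamma(\ell^2/2)\,D^d/\ell^d\le Cg(\ell)^{-2}/m.$$

This is negligible, because $m\to\infty$ as $\epsilon\to0$. Different birth times of the final child give disjoint events. Integrating over $s$, we find that $\mathcal C(x,\cdot)$ gives mass at least $c\epsilon\ell/g(\ell)^2\ge c$ to the ball of radius $(2+2b)\ell$ about $x$.

Take $x\in Q$ and $R\ge2+2b$. For $R^2\le j<2R^2$, (4) gives $P^j(x,Q\cap\{h\le\ell\})\ge c/R$. A child born from there reaches $Q'$ in the remaining slots with probability at least $c$. These constants do not depend on $R$. We can therefore fix $R$ so that

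$$\mathcal M^J(x,Q')\ge\sum_{j=R^2}^{2R^2-1}\big(P^j\mathcal CP^{J-1-j}\big)(x,Q')\ge cR\ge4.\tag{11}$$

**Step 2: two families.** Two independent families *conflict* if they ever occupy the same site during the slot, or if they have offspring within distance $D$ of each other. Let their starting points be at distance $\delta>D$.

By (4), $U_{2\ell^2}\le C\ell\,\delta^{1-d}$. By (6), contact before time $\ell^2$ then has probability at most $(C/m)(\ell/\delta)^{d-1}$.

Continue both families along copy arrows until time $4\ell^2$. By (4) and (B), at each time in $[\ell^2,4\ell^2]$ a family occupies a given site with probability at most $C\ell^{-d}$. The expected time of contact in this period is thus at most $C\ell^{2-d}$. Any contact in $[\ell^2,3\ell^2]$ is followed by expected contact time at least $cg(\ell)$, so such a contact has probability at most $C/m$. Nearby offspring have probability at most $CD^d\ell^{-d}=C/m$.

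In a sparse set $B'$, the $i$th nearest point to a given point is at distance at least $cDi^{1/d}$. Summing the three bounds, the expected number of families in conflict with a given one is at most

$$C\big(|B'|/m+(|B'|/m)^{1/d}\big).\tag{12}$$

For any prescribed $\eta>0$, we can choose $\theta$ so that (12) is at most $\eta$ whenever $|B'|\le2^J\theta m$. By (5), we can also choose $b'$ so that a parent travels farther than $b'\ell$ in a slot with probability at most $\eta$.

**Step 3: many families.** Set $B_0=B$. Given a sparse set $B_j$, run its families for one slot and discard some of them as follows.

1. Whenever two remaining families touch, discard both.
2. At the end, keep discarding pairs of remaining families with offspring within distance $D$, until no such pair is left.
3. Discard every family whose parent has travelled farther than $b'\ell$.

The offspring of the remaining families form a sparse set $B_{j+1}$. Remaining families occupy disjoint sites and so read independent arrows. Continuing the discarded ones with auxiliary arrows, we may treat all the families as independent, while $B_{j+1}$ is a subset of the true dual. The paths leading to $B_J$ stay within $K_1\ell$ of $Q$ for a constant $K_1$.

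Condition on the first $j$ slots. Let $\nu$ count the discarded pairs, and let $\nu'$ count the parents that travel too far. The discarded pairs are disjoint conflicting pairs, and conflicts of disjoint pairs are independent. Hence $\mathbb E\binom\nu k\le(\eta|B_j|)^k/k!$, and

$$\mathbb E(1+z)^\nu\le e^{z\eta|B_j|}\qquad(z\ge0).$$

The same bound holds for $\nu'$.

Define $Y_j=\sum_{x\in B_j}\mathcal M^{J-j}(x,Q')$. Before discarding, $Y_{j+1}$ is a sum of at most $2^Jn$ independent variables in $[0,2^J]$, with total mean $Y_j$. Discarding reduces it by at most $2^J(2\nu+\nu')$. The inequalities of Hölder and Hoeffding give, for $0<\lambda\le1$,

$$\mathbb E\big[e^{-\lambda Y_{j+1}}\mid\text{first }j\text{ slots}\big]\le\exp\big(-\lambda Y_j+C_J(\lambda^2+\lambda\eta)n\big),$$

where $C_J\ge1$ depends only on $J$. Take $\lambda=\eta=1/(2JC_J)$. Since $Y_0\ge4n$ by (11), iteration gives $\mathbb Ee^{-\lambda Y_J}\le e^{-3\lambda n}$. Finally $Y_J=|B_J\cap Q'|$, so $\mathbb P(Y_J<2n)\le e^{-\lambda n}$. ∎

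Put $M=\lfloor\theta m\rfloor$, which is as large as we wish if $\epsilon_0$ is small. Call a cell *full* if $\hat A$ contains a sparse set of $M$ points in it. Order the cells as $Q_1,\dots,Q_{N_c}$, with consecutive cells adjacent. Then

$$MN_c\asymp m(L/\ell)^{d-1}\asymp\kappa S.$$

**Lemma 5.** *Let $I,I'$ be intervals of $u\ge2$ indices. Suppose the cells in $I$ are initially full, and $2N_c\le k\le e^{c\kappa S}$. Then, with probability at least $1-8^{-u}$, some cell in $I'$ is full after $k$ rounds.*

*Proof.* Consider the sites $(i,j)$ with $1\le i\le N_c$, $0\le j\le k$ and $i+j$ even, with bonds to $(i\pm1,j+1)$. If $Q_i$ is full after $j$ rounds, select $M$ sparse particles in it by a fixed rule. Call $(i,j)$ *closed* if they fail to fill one of the neighbours $Q_{i\pm1}$ in the next round by paths confined as in Lemma 4. All other sites are open.

Given the past, a site is closed with probability at most $2e^{-\lambda M}$. The events for cells more than $2K_1\ell$ apart in the same round are conditionally independent. Any $s$ prescribed sites are therefore all closed with probability at most $e^{-cMs}$.

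A site reached from $I\times\{0\}$ through open sites represents a full cell. Suppose $I'\times\{k\}$ is not reached. Then a self-avoiding dual contour separates the two intervals [11]. It starts on the boundary arc of the rectangle to their left and ends on the arc to their right. Each rightward step passes just above a closed site, and each site accounts for at most two such steps.

Let the contour have length $s$. Its net horizontal displacement can be negative only if it joins the top and the bottom of the rectangle. In that case $s\ge2N_c$, so the displacement is at least $-s/2$. In all cases, then, the contour determines at least $s/8$ closed sites.

If the contour has an end on the top or bottom, then $s\ge u/4$, and that end is within distance $s+2$ of an endpoint of $I$ or $I'$. There are at most $Cs3^s$ such contours. Otherwise it joins the two sides; then $s\ge N_c-1$, and there are at most $Ck3^s$ choices. For large $M$, the total probability is at most $e^{-c_1Mu}+ke^{-c_1MN_c}$. This is at most $8^{-u}$ when $k\le e^{c_1MN_c/2}$. ∎

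*Proof of Theorem 1(i).* Start $\hat A$ from $V\setminus\Lambda_-$, so that every cell is full. Let $t=\lfloor e^{c\kappa S}\rfloor t_*$. By Lemma 5, $|\hat A_t|\ge M$ with probability at least $7/8$. The initial spins are independent of the arrows. By (D2), species $+$ is present at time $t$ with probability at least $\frac78(1-2^{-M})\ge\frac34$. The same holds for species $-$. Both are present with probability at least $\frac12$, so $T\ge t/2$. ∎

The upper bound will use one more consequence of these lemmas.

**Lemma 6.** *Assume $\ln H\le\kappa S/K$. If two consecutive cells are entirely $+$ at time $0$, there is $t_1\le e^{C\kappa S}$ such that $\mathbb P(\sigma_{t_1}(x)=+1)\ge c_*$ whenever $h(x)\le7H/8$. Here $c_*>0$ is a constant.*

*Proof.* Let $t_1$ consist of $\lceil H^2/t_*\rceil+\lceil\log_2M\rceil+2N_c+2$ rounds. For large $K$, this number is within the range of Lemma 5.

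With probability at least $c$, the walk from $x$ reaches $\Lambda_+$ before $\Lambda_-$ and by time $H^2$, and then ends the current round in a cell without touching $\Lambda_-$. Repeated use of Lemma 4 fills that cell in $\lceil\log_2M\rceil$ rounds with probability at least $\prod_{i\ge0}(1-e^{-\lambda2^i})>0$. One more round fills two consecutive cells with probability at least $1-2e^{-\lambda M}$. Lemma 5 then places a particle of $\hat A_{t_1}$ in the initially positive cells with probability at least $7/8$. Apply (D2). ∎

### 3.5. The cost of extinction

Now let $0<\epsilon\le\bar\epsilon$. To remove species $+$, we make all ancestral lines retreat from $\Lambda_+$. They do so on successively larger scales, so that coalescence reduces their number before each retreat.

**Lemma 7.** *Start $A$ from $V$. There are a time $t_2\le CH^2$ and an event $E$ on which $A_{t_2}\subset\{h\ge H/8\}$, such that*

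$$-\ln\mathbb P(E)+\mathbb E\big[\,|A_{t_2}|\,\big|\,E\big]\le C(\kappa S+\ln H).$$

*Proof.* Put $r_k=2^k\ell$, and let $k_*$ be the largest $k$ with $r_k\le H/4$. Stage $k$ lasts for time $r_k^2$, for $0\le k\le k_*$. Write $A^{(k)}$ for the state at its end. No condition is imposed in stage $0$. For $k\ge1$, let $E_k$ be the event that there is no branching in stage $k$ and $A^{(k)}\subset\{h\ge r_k\}$. Set $E=\bigcap_kE_k$.

Let $e^{-f_k(x)}$ be the probability of $E_k$ for a single particle starting the stage at $x$. It suffices for that particle to avoid $\Lambda_+$ and end at height at least $r_k$. If it starts on $\Lambda_+$, we first ask it to step off before branching. Gambler's ruin and (5) give

$$f_k(x)\le F_k(x):=C_0e^{-c_0h(x)/r_k}\qquad\text{if }h(x)\ge r_k/2,$$

and

$$f_1(x)\le F_1(x)+\ln_+\frac{r_1}{1+h(x)}\qquad\text{for all }x.$$

A coalescing system can be built from independent particles by deleting one at each meeting. From a set $B$, the event $E_k$ therefore has probability at least $\exp(-\sum_{x\in B}f_k(x))$.

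Let $\mathbb P_k$ denote conditioning on $E_1,\dots,E_k$, and put $\Delta_k=-\ln\mathbb P_{k-1}(E_k)$. Jensen's inequality gives

$$\Delta_k\le\mathbb E_{k-1}\sum_{x\in A^{(k-1)}}f_k(x).$$

Since $\sum_xf_1(x)\le CS\ell$, Lemma 3 yields $\Delta_1\le CSg(\ell)/\ell\le C\kappa S$.

On $E_k$, the set $A^{(k)}$ equals the result of running the non-branching system through stage $k$. Under $\mathbb P_{k-1}$ the arrows of that stage are unconditioned, so (10) applies to this result. Also $\mathbb P_k\le e^{\Delta_k}\mathbb P_{k-1}$. By Jensen's inequality, for any $f\ge0$,

$$\mathbb E_k\sum_{x\in A^{(k)}}f(x)\le\Delta_k+C\rho(r_k)\sum_{x\in V}(e^{f(x)}-1).\tag{13}$$

Take $f=4F_{k+1}$. The last sum is then at most $CSr_k$, and so

$$4\Delta_{k+1}\le\Delta_k+C\big(Sg(r_k)/r_k+1\big).$$

Since $\sum_kg(r_k)/r_k\le Cg(\ell)/\ell$, we conclude that

$$-\ln\mathbb P(E)=\sum_k\Delta_k\le C(\kappa S+\ln H).$$

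Taking $f\equiv1$ and $k=k_*$ in (13) gives the same bound for the conditional number of particles. ∎

*Proof of Theorem 1(ii).* Start from any configuration, and pick a site $y$ at height $\lfloor H/2\rfloor$. Assume $\sigma_0(y)=-1$; otherwise use the mirror argument.

The walk from $y$ reaches $\Lambda_-$ before $\Lambda_+$, by time $H^2$, and then stays still for a unit time, with probability at least $c$. Hence there are an integer $s\le H^2+1$ and a site $z\in\Lambda_-$ such that it is at $z$ at time $s$, having avoided $\Lambda_+$, with probability at least $c/(H^2S)$. By reversibility and the mirror version of (D2),

$$\mathbb P(\sigma_s(z)=-1)\ge c/(H^2S).$$

In one further unit of time, a prescribed sequence of at most $C\ell^d$ copy arrows spreads this spin over two consecutive cells along $\Lambda_-$. That sequence occurs, with no other arrows at sites of those cells, with probability at least $e^{-C\ell^d\ln\ell}$.

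Restart the clock from the resulting configuration. By the mirror version of Lemma 6 and positive correlations,

$$\mathbb P(\sigma_{t_1}=-1\text{ on }B)\ge c_*^{|B|}\qquad\text{for all }B\subset\{h\ge H/8\}.$$

The arrows after time $t_1$ are independent of $\sigma_{t_1}$. Therefore (D1), Jensen's inequality and Lemma 7 give

$$\mathbb P(\sigma_{t_1+t_2}\equiv-1)\ge\mathbb E\big[c_*^{|A_{t_2}|};E\big]\ge e^{-C(\kappa S+\ln H)}.$$

Under the hypotheses of (ii), each of $\ln H$, $\ln S$ and $\ell^d\ln\ell$ is at most $C\kappa S$. So from every configuration, fixation occurs within time $e^{C\kappa S}$ with probability at least $e^{-C\kappa S}$. Repeating the attempt bounds the mean fixation time by $e^{2C\kappa S}$. ∎

### 3.6. The magnetization profile

*Proof of Theorem 2.* We bound $\mathbb P(\sigma_t(x)=+1)$ from below using (D2), with the bias reduced to $\epsilon_0$ if necessary. Align the rounds so that one of them ends at dual time $t$, and fix an integer $u\ge2$.

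The walk from $x$ reaches $\Lambda_+$ before $\Lambda_-$, and by time $H^3/4$, with probability $1-h(x)/H-o(1)$. From any site of $\Lambda_+$, a bounded sequence of arrows makes $u$ consecutive cells full at the end of the following round. This attempt succeeds with probability at least $c(u,\epsilon)>0$.

The height of the walk is recurrent. So, with probability tending to one as $H\to\infty$, the walk makes any prescribed number of visits to $\Lambda_+$, at least two rounds apart, before reaching $\Lambda_-$ and within a further time $H^3/4$. By the strong Markov property, some attempt succeeds with probability $1-o(1)$.

At least $2N_c$ rounds then remain. Apply Lemma 5 to $u$ disjoint target intervals. It gives $|\hat A_t|\ge u$ with conditional probability at least $1-u8^{-u}$. Since the initial spins are fair and independent,

$$\mathbb P(\sigma_t(x)=+1)\ge1-h(x)/H-u8^{-u}-2^{-u}-o(1).$$

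Let $u\to\infty$ after $L,H\to\infty$. The mirror argument gives $\mathbb P(\sigma_t(x)=-1)\ge h(x)/H-o(1)$, and the two bounds together prove the theorem. ∎

## 4. Discussion

Two mildly biased walls sustain coexistence for a time exponential in their area. Their influence crosses the whole habitat: for any fixed bias, the macroscopic profile is the one that frozen walls would impose. The lifetime, however, is set by a layer of thickness $\ell_\epsilon$ next to each wall. Lemma 7 shows why the rest of the habitat adds little. Distances of order $r$ contribute at most about $Sg(r)/r+1$ to the cost of extinction, and the area-dependent part is summable over dyadic scales.

For the design of refuges, this means that lengthening them increases the lifetime exponentially, while moving them farther apart than a multiple of $\ell_\epsilon$ does not change the order of its logarithm. Weak preferences are also more effective than (1) predicts, since the exponent is linear in $\epsilon$ up to a logarithm.

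These results do not contradict the simulations in [7]. For $\epsilon=0.03$, formula (3) gives $\ell_\epsilon\approx430$, although the relevant prefactor is unknown, whereas the squares simulated there have side at most $100$. It is plausible that (1) describes a crossover in which the two boundary layers overlap. We have not proved this, and the regime $H<K\ell_\epsilon$ is outside Theorem 1. It also remains open whether $L^{1-d}\ln T$ converges at fixed $\epsilon$.
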